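\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{A\hspace{-3pt}}
\newtheorem*{harris}{Harris' theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\muv}{\mu_{\mathrm{v}}}
\newcommand{\bU}{\bar{U}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\gen}{\mathcal{A}}
\newcommand{\Refl}{\mathrm{R}}
\newcommand{\ball}[1]{\mathrm{B}(0,#1)}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}[1]{\textbf{A}\ref{#1}}

\begin{document}

\title[Geometric ergodicity of the BPS: a short proof]{A short proof of the geometric ergodicity of the Bouncy Particle Sampler}
\author{Claude}
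\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bouncy Particle Sampler (BPS) is a piecewise deterministic Markov process used to sample from an unnormalized density. Durmus, Guillin and Monmarch\'e proved its geometric ergodicity under a general condition on the target and on the velocity distribution, which covers thin tails with any constant refreshment rate. We give a short proof of their theorem, with the same weight and slightly weaker assumptions. First, we use a Lyapunov function whose velocity correction is constant uphill and a clipped quadratic downhill. Its drift is controlled by two elementary inequalities. Second, we obtain the minorization for all velocity distributions at once, from the fact that $d+1$ free flights produce a displacement which is uniform on a simplex.
\end{abstract}

\maketitle

\section{Introduction}

Markov chain Monte Carlo methods approximate a probability measure
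\[
\pi(\dd x)\propto \exp(-U(x))\,\dd x
\]
on $\R^d$ by running a Markov process which converges to it. Reversible processes tend to explore the space diffusively. A classical remedy is to add a velocity to the state \cite{DHN}. In continuous time this leads to velocity jump processes $(X_t,Y_t)_{t\geq0}$, which move along straight lines and change direction at random times. They are designed to preserve $\tpi=\pi\otimes\muv$, where $\muv$ is a chosen velocity distribution.

The Bouncy Particle Sampler (BPS) \cite{PdW,Mon,BVD} is one of these processes. Its geometric ergodicity on $\R^d$ was proved in \cite{DBD} for unit velocities, with restrictions on the refreshment rate. Durmus, Guillin and Monmarch\'e \cite[Theorem 5]{DGM} then obtained a general criterion which allows unbounded velocities and, for thin tails, any constant rate. Their drift condition uses a function made of five pieces, tuned by four auxiliary parameters and checked in five cases. Their Doeblin condition is approached by a mirror coupling for non-singular $\muv$, and is referred to adaptations of \cite{Mon,DBD} otherwise.

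The purpose of this paper is to give a simpler proof of that criterion. For the drift, we choose the Lyapunov function so that the curvature of the potential only enters when the particle goes down, whereas bounces only occur when it goes up. The two effects never have to be compared, and each of the two cases takes a few lines. For the Doeblin condition, we freeze the refreshed velocities and use only the randomness of the refreshment times, so that the regularity of $\muv$ plays no role. No lemma of \cite{DGM} is used. We rely on the same three background facts as that paper: the invariance of $\tpi$, the form of the generator, and Harris' theorem.

Section~\ref{sec:results} describes the process, states the results and compares them with earlier work. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:misc} comments on the constants.

\subsection*{Notations}
We write $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, $a_+=a\vee0$ and $a_-=(-a)_+$. Both the Euclidean norm and the operator norm are denoted by $|\cdot|$, and $\mathrm{B}(x,r)$ is the closed ball. A set or a measure is called rotation invariant if it is preserved by the orthogonal group. For $V\geq1$, we set $\|\mu-\nu\|_V=\sup_{|g|\leq V}|\mu(g)-\nu(g)|$. The letter $C$ denotes a finite constant which does not depend on the point $(x,y)$ and may change from line to line. Numbered statements of \cite{DGM} refer to its arXiv version.

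\section{Geometric convergence of the BPS}\label{sec:results}

\subsection{Presentation of the BPS}\label{sec:bps}
Let $\Y\subset\R^d$ be closed and rotation invariant, let $\muv$ be a probability measure on $\Y$, and let $\lambda>0$ be the refreshment rate. Let $\tau_0<\tau_1<\cdots$ be the points of a Poisson process of rate $\lambda$ on $\R_+$, and let $G_0,G_1,\ldots$ be an independent i.i.d.\ sequence with law $\muv$.

The BPS $Z_t=(X_t,Y_t)\in\R^d\times\Y$ satisfies $X_t=X_0+\int_0^tY_s\,\dd s$, and its velocity jumps in two ways. At time $\tau_i$ it is \emph{refreshed}, that is, replaced by $G_i$. Between these times it \emph{bounces} at rate $\ps{Y_t}{\nabla U(X_t)}_+$, and is then replaced by $\Refl(X_t,Y_{t-})$, where
\[
\Refl(x,y)=y-2\,\frac{\ps{y}{\nabla U(x)}}{|\nabla U(x)|^2}\,\nabla U(x)\,,
\]
and $\Refl(x,y)=y$ if $\nabla U(x)=0$. Bounces preserve the speed. On a bounded time interval the speed thus takes finitely many values, so the position and the bounce rate stay bounded and there is no explosion. We denote the semi-group by $(P_t)_{t\geq0}$.

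\begin{assumption}\label{a1}
$U\in\mathrm{C}^2(\R^d)$, $\muv$ is rotation invariant, and $\int|y||\nabla U(x)|\,\tpi(\dd x,\dd y)<\infty$.
\end{assumption}

Under \A{a1}, $\tpi P_t=\tpi$ for all $t\geq0$. This is proved in \cite{DGMinv}.

\subsection{Main results}
Given $V:\R^d\times\Y\to[1,\infty)$, we call $(P_t)_{t\geq0}$ \emph{$V$-uniformly geometrically ergodic} when, for some $C,\rho>0$,
\[
\|\mu P_t-\tpi\|_V\leq Ce^{-\rho t}\mu(V)
\]
for every $t\geq0$ and every probability measure $\mu$ with $\mu(V)<\infty$. We state three concrete results first, and then the general theorem from which they follow. The assumptions are numbered as in \cite{DGM}. All limits and all $O(\cdot)$, $o(\cdot)$ in $x$ are taken as $|x|\to\infty$.

\begin{assumption}\label{a2}
$U>0$, $U(x)\to\infty$, and $\muv(\{0\})<1$.
\end{assumption}

\begin{assumption}\label{a3}
$|\nabla U|\to\infty$ and $\nabla^2U$ is bounded. In this case we set $\varsigma=1$.
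\end{assumption}

\begin{assumption}\label{a4}
For some $\varsigma\in(0,1)$, $\liminf|\nabla U|/U^{1-\varsigma}>0$, $|\nabla U|=O(U^{1-\varsigma/2})$ and $|\nabla^2U|=O(U^{1-\varsigma})$.
\end{assumption}

\begin{assumption}\label{a5}
For some $\varsigma\in(0,1)$, $\liminf|\nabla U|/U^{1-\varsigma}>0$, $|\nabla U|=o(U^{2(1-\varsigma)})$ and $|\nabla^2U|=o(|\nabla U|)$.
\end{assumption}

\begin{theorem}\label{thm:bounded}
Assume \A{a1}, \A{a2} and one of \A{a3}, \A{a4}, \A{a5}, and let $\Y$ be bounded. For every $\lambda>0$ there is $\kappa\in(0,1]$ for which $(P_t)_{t\geq0}$ is $V$-uniformly geometrically ergodic with $V=\exp(\kappa U^\varsigma)$.
\end{theorem}

The gradient may stay bounded if the refreshment rate is small.

\begin{assumption}\label{a6}
$\liminf|\nabla U|>0$ and $|\nabla^2U|\to0$.
\end{assumption}

\begin{theorem}\label{thm:small}
Assume \A{a1}, \A{a2}, \A{a6}, and let $\Y$ be bounded. There is $\lambda_0>0$ such that, for every $\lambda\in(0,\lambda_0]$, $(P_t)_{t\geq0}$ is $V$-uniformly geometrically ergodic with $V=\exp(\kappa U)$ for some $\kappa\in(0,1]$.
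\end{theorem}

The next result covers Gaussian velocities.

\begin{assumption}\label{a7}
For some $\varsigma\in(0,1)$, $\liminf|\nabla U|/U^{1-\varsigma}>0$, $|\nabla U|=O(U^{1-\varsigma})$ and $|\nabla^2U|=O(U^{1-2\varsigma})$.
\end{assumption}

\begin{theorem}\label{thm:unbounded}
Assume \A{a1}, \A{a2}, \A{a7}, and $\int e^{\omega|y|^2}\muv(\dd y)<\infty$ for some $\omega>0$. For every $\lambda>0$ there is $\kappa\in(0,1]$ for which $(P_t)_{t\geq0}$ is $V$-uniformly geometrically ergodic with $V(x,y)=\exp(\kappa U^\varsigma(x))+\exp(\omega|y|^2)$.
\end{theorem}

These are Theorems 1, 2 and 4 of \cite{DGM}. Their proofs are given in Sections~\ref{sec:p1}--\ref{sec:p3}.

Let us say what we take from earlier work. The general shape of the Lyapunov function \eqref{eq:L}, the separate treatment of large velocities, and the way the three theorems above reduce to the general one all come from \cite{DGM}. A related Lyapunov function is used for splitting schemes in \cite{BDM}. The function $e^{U/2}(\lambda+\ps{y}{\nabla U}_-)^{-1/2}$ of \cite{DBD} already has a velocity factor which is constant uphill. That factor is steepest at tangential velocities, where descent cannot pay for curvature. Ours has a small slope there and steepens further downhill, which is why no lower bound on $\lambda$ appears for thin tails.

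For the minorization, the comparison with a process without bounces is the one of \cite{Mon,DBD}. Jump times serve as the source of a density for the zigzag process in \cite{BRZ}. The law of a motion with $d+1$ fixed velocities is classical, see \cite{LLO,CC}. We use it conditionally on the refreshed velocities. Hypocoercivity methods give quantitative rates in $\mathrm{L}^2$ \cite{ADNR,LW} or in entropy \cite{LL}, under different assumptions. They do not contain the following general result.

\begin{assumption}\label{a8}
There are a non-negative $H\in\mathrm{C}(\R_+)$, positive $\psi\in\mathrm{C}^2(\R)$ and $\ell\in\mathrm{C}^1(\R^d)$, and constants $R,r,\delta,c_1,\ldots,c_4>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The function $\bU=\psi\circ U$ tends to infinity, $|\nabla\bU|+|\nabla^2\bU|\leq Ce^{\bU/4}$, and
\[
\ell\,|\nabla\bU|\geq c_1\,,\qquad \ell\leq c_2\,,\qquad \ell\,|\nabla U|/|\nabla\bU|\geq c_3\qquad\text{for }|x|>R\,.
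\]
\item $\int e^{H(|y|)}\muv(\dd y)<\infty$, $|y|^2\leq Ce^{H(|y|)/2}$ on $\Y$, and $\muv(\{y_1\geq r\})\geq\delta/2$.
\item Let $\varrho(x)=\sup\{|y|:y\in\Y,\ H(|y|)\leq3\bU(x)\}$, with $\sup\emptyset=0$. Then
\[
(1\vee\varrho)\,|\nabla\ell|\to0\,,\qquad\text{and}\qquad \ell\,|\nabla^2\bU|\,\varrho^2\leq c_4\quad\text{for }|x|>R\,.
\]
\end{enumerate}
\end{assumption}

Under \A{a8}, we set
\begin{equation}\label{eq:pq}
m=rc_1\,,\qquad p=1\wedge\frac{\lambda\delta m}{4c_4}\,,\qquad q=\frac{c_3}{2c_2}\wedge\Big(\frac{\lambda\delta c_3}{4m}\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \A{a1}, \A{a2}, \A{a8} and
\begin{equation}\label{eq:cond}
\frac{\lambda c_2}{m}+\frac{2c_2c_4}{m^2}<pq\,.
\end{equation}
Then, for every $\kappa\in(0,1\wedge pq]$, $(P_t)_{t\geq0}$ is $V$-uniformly geometrically ergodic with
\[
V(x,y)=\exp(\kappa\bU(x))+\exp(H(|y|))\,.
\]
\end{theorem}

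The proof occupies Sections~\ref{sec:gen}--\ref{sec:pmain}.

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} contains \cite[Theorem 5]{DGM}, including its value of $\kappa$. That theorem assumes
\[
\frac{16\lambda c_2}{m}\vee\frac{64c_2c_4}{m^2}\leq K:=\Big[\frac13\wedge\frac{\lambda\delta m}{16c_4}\Big]\Big[\frac{c_3}{4c_2}\wedge\Big(\frac{\lambda\delta c_3}{100m}\Big)^{1/2}\Big]
\]
and takes $\kappa=1\wedge K$. Since $K\leq pq$, this $\kappa$ is admissible, and the left side of \eqref{eq:cond} is at most $3K/32<pq$. The remaining hypotheses of \cite{DGM} imply ours. They also ask that $e^{-U/2}$ and $e^{\bU-U}$ be integrable, and that $\muv$ have a density or charge a sphere, which we do not need.
\end{remark}

\begin{remark}\label{rem:large}
Condition \eqref{eq:cond} can be met if either $c_1$ or $c_3$ can be taken arbitrarily large by increasing $R$, the other constants being fixed. In the first case, the left side is $O(1/m)$ while $pq$ is of order $m^{-1/2}$. In the second case, $q\to\infty$.
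\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

After recalling the generator in Section~\ref{sec:gen}, we prove a drift condition in Section~\ref{sec:drift} and a Doeblin condition in Section~\ref{sec:doeblin}. Harris' theorem combines them in Section~\ref{sec:pmain}.

\subsection{Generator of the BPS}\label{sec:gen}
Let $F$ be continuous on $\R^d\times\Y$, with $x\mapsto\int|F(x,w)|\,\muv(\dd w)$ locally bounded. Suppose that each map $t\mapsto F(x+ty,y)$ is locally Lipschitz and has a right derivative $DF(x,y)$ at $t=0$. Set
\begin{multline*}
\gen F(x,y)=DF(x,y)+\ps{y}{\nabla U(x)}_+\{F(x,\Refl(x,y))-F(x,y)\}\\
+\lambda\Big\{\int F(x,w)\,\muv(\dd w)-F(x,y)\Big\}.
\end{multline*}
By \cite[Theorem 26.14]{Davis},
\begin{equation}\label{eq:mart}
F(Z_t)-F(Z_0)-\int_0^t\gen F(Z_s)\,\dd s\quad\text{is a local martingale.}
\end{equation}
Besides absolute continuity along the flow, that theorem requires the sum of the absolute jumps of $F(Z_t)$ to be locally integrable. This holds with the stopping times $n\wedge\inf\{t:|Y_t|>n\}$, before which the process stays in a bounded set.

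\subsection{Foster-Lyapunov drift condition}\label{sec:drift}
In this section the assumptions of Theorem~\ref{thm:main} are in force and $\kappa\in(0,1\wedge pq]$. Define
\[
\theta(x,y)=\ps{y}{\nabla\bU(x)}\,,\qquad u(x,y)=1\wedge\frac{\ell(x)\,\theta(x,y)_-}{m}\,,\qquad f(u)=pu+(1-p)u^2\,,
\]
and, with $N=2pq/\kappa\geq2$,
\begin{equation}\label{eq:L}
W=e^{\kappa\bU}\{N-f(u)\}\,,\qquad L=W+e^{H}\,.
\end{equation}
Here and below $H$ stands for $H(|y|)$. We have $f(1)=1$ and, for $u\in[0,1]$,
\begin{equation}\label{eq:f}
pu\leq f(u)\leq u\,,\qquad 0\leq f'(u)\leq2\wedge(p+2u)\,,\qquad pq\leq\kappa\{N-f(u)\}\leq2pq\,.
\end{equation}
Moreover $V\leq L\leq NV$.

\begin{lemma}\label{lem:drift}
There are $\eta,b>0$ such that $\gen L\leq\eta(b-L)$ on $\R^d\times\Y$.
\end{lemma}

The choice of $f$ can be read from the bound $f'(u)\leq p+2u$, since $f'$ multiplies the curvature term. The part $p$ is small enough to be absorbed by the refreshments. The part $2u$ is at most proportional to $|\theta|$, so it is absorbed by the descent of $\bU$. Uphill there is no curvature term, and $f(u)\geq pu$ makes the bounces effective.

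\begin{proof}
Let $\varepsilon=pq-\lambda c_2/m-2c_2c_4/m^2$, which is positive by \eqref{eq:cond}. Increasing $R$, we may assume that
\begin{equation}\label{eq:R}
2\varrho\,|\nabla\ell|/m\leq\varepsilon\qquad\text{and}\qquad\psi'(U)>0\qquad\text{for }|x|>R\,.
\end{equation}
The first property comes from \A{a8}(iii). For the second, $\nabla\bU=\psi'(U)\nabla U$ does not vanish for $|x|>R$, and $U\to\infty$. Hence $\psi'$ has a constant sign near $+\infty$, and this sign is positive because $\bU\to\infty$.

Since $\nabla\bU$ is a multiple of $\nabla U$, a bounce changes $\theta$ into $-\theta$. Therefore $\gen W=e^{\kappa\bU}J$, where
\begin{equation}\label{eq:J}
J=\kappa\{N-f(u)\}\theta-f'(u)Du+\ps{y}{\nabla U}_+\{f(u)-f(u(x,-y))\}+\lambda\{f(u)-\bar f\}
\end{equation}
and $\bar f(x)=\int f(u(x,w))\,\muv(\dd w)$. As $u$ is a piecewise linear, $1$-Lipschitz function of $\ell\theta/m$, the right derivative $Du$ exists and
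\begin{equation}\label{eq:Du}
|Du|\leq\big(\ell\,|\nabla^2\bU|\,|y|^2+|\nabla\ell|\,|y|\,|\theta|\big)/m\,.
\end{equation}

\emph{Step 1. We show that $J\leq-\lambda\delta/4$ on $\mathsf{G}=\{(x,y):|x|>R,\ H(|y|)\leq3\bU(x)\}$.}

Let $(x,y)\in\mathsf{G}$. Then $|y|\leq\varrho(x)$, so \eqref{eq:R} and \eqref{eq:Du} give $|Du|\leq c_4/m+\varepsilon|\theta|/2$. Next, $u(x,w)=1$ whenever $\ps{w}{\nabla\bU(x)}\leq-r|\nabla\bU(x)|$, because $\ell|\nabla\bU|\geq c_1$. By rotation invariance, $\bar f(x)\geq\delta/2$. Finally, by \eqref{eq:R},
\[
\ps{y}{\nabla U}_+=\frac{|\nabla U|}{|\nabla\bU|}\,\theta_+\geq\frac{c_3}{\ell}\,\theta_+\,.
\]

\emph{Case $\theta\leq0$.} The bounce rate is zero and $u\leq c_2|\theta|/m$. By \eqref{eq:f} and the definitions of $\varepsilon$ and $p$,
\[
J\leq-pq|\theta|+(p+2u)\frac{c_4}{m}+\varepsilon|\theta|+\lambda u-\frac{\lambda\delta}{2}\leq\frac{pc_4}{m}-\frac{\lambda\delta}{2}\leq-\frac{\lambda\delta}{4}\,.
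\]

\emph{Case $\theta>0$.} Now $u=Du=0$ and $f(u(x,-y))\geq p\,\{1\wedge(\ell\theta/m)\}$. Since $c_3/\ell\geq c_3/c_2\geq2q$, the bounce term in \eqref{eq:J} is at most $-p\theta\,\{2q\wedge(c_3\theta/m)\}$. Maximizing over $\theta$ and using the definition of $q$,
\[
J\leq p\theta\Big(2q-\frac{c_3\theta}{m}\Big)_+-\frac{\lambda\delta}{2}\leq\frac{pq^2m}{c_3}-\frac{\lambda\delta}{2}\leq-\frac{\lambda\delta}{4}\,.
\]

\emph{Step 2. Conclusion.} Set $\eta=\lambda\delta/(4N)$. Then $\eta<\lambda$, as $\delta\leq2\leq N$. By Step 1, $\gen W+\eta W\leq0$ on $\mathsf{G}$.

Outside $\mathsf{G}$ a crude bound suffices. The functions $\ell$ and $\nabla\ell$ are bounded. The bounce term in \eqref{eq:J} is non-positive for $|x|>R$, by \eqref{eq:R}, and at most $C|y|$ for $|x|\leq R$. Thus \eqref{eq:Du} and \A{a8}(i)--(ii) give $J\leq C(1+|y|^2)e^{\bU/4}\leq Ce^{\bU/4+H/2}$. Outside $\mathsf{G}$ we also have $\bU\leq H/3+C$. Since $\kappa\leq1$, it follows that there
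\[
\gen W+\eta W\leq Ce^{5\bU/4+H/2}\leq Ce^{11H/12}\,.
\]
Only refreshments change $e^H$. Hence, on the whole of $\R^d\times\Y$,
\[
\gen L+\eta L\leq Ce^{11H/12}-(\lambda-\eta)e^H+\lambda\int e^{H(|w|)}\muv(\dd w)\,,
\]
and the right side is bounded above.
\end{proof}

\begin{corollary}\label{cor:drift}
For all $t\geq0$, $P_tL\leq e^{-\eta t}L+(1-e^{-\eta t})\,b$.
\end{corollary}

\begin{proof}
The function $L$ meets the conditions of Section~\ref{sec:gen}. By \eqref{eq:mart} and Lemma~\ref{lem:drift}, $e^{\eta t}(L(Z_t)-b)$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma applies.
\end{proof}

\subsection{Doeblin condition}\label{sec:doeblin}

\begin{lemma}\label{lem:doeblin}
Assume \A{a1} and $\muv(\{0\})<1$. For every bounded $\mathsf{K}\subset\R^d\times\Y$ there are $T>0$, $\alpha\in(0,1)$ and a probability measure $\nu$ such that $P_T(z,\cdot)\geq\alpha\nu$ for all $z\in\mathsf{K}$.
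\end{lemma}

\begin{proof}
The support of $\muv$ contains a sphere of positive radius centred at $0$. Let $v_0,\ldots,v_d$ be the vertices of a regular simplex inscribed in it, and let $a>0$ be such that this simplex contains $\ball{2a}$. If $|w_i-v_i|\leq a$ for all $i$, then $\max_i\ps{w_i}{e}\geq a$ for every unit vector $e$, so that $\operatorname{conv}(w_0,\ldots,w_d)\supset\ball{a}$.

Choose $M\geq|v_0|+a$ with $\mathsf{K}\subset\ball{M}\times\ball{M}$, and set $T=2+(3M+1)/a$. The event
\[
\mathsf{E}=\big\{\tau_0\leq1\,,\ \ T-1\leq\tau_{d+1}\leq T<\tau_{d+2}\,,\ \ \max_{0\leq i\leq d}|G_i-v_i|\leq a\,,\ \ |G_{d+1}|\leq M\big\}
\]
has positive probability. Fix $z=(x,y)\in\mathsf{K}$. Let $(X^\circ,Y^\circ)$ be the path started from $z$ with the same refreshments as the BPS and no bounces. On $\mathsf{E}$, $Y^\circ_T=G_{d+1}$ and
\[
X^\circ_T=\xi+\sum_{i=0}^d(\tau_{i+1}-\tau_i)\,G_i\,,\qquad \xi=x+\tau_0y+(T-\tau_{d+1})\,G_{d+1}\,,\qquad|\xi|\leq3M\,.
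\]

Condition on $\mathsf{E}$, $\tau_0$, $\tau_{d+1}$ and all the $G_i$. Then $\tau_1,\ldots,\tau_d$ are the order statistics of $d$ independent uniform variables on $[\tau_0,\tau_{d+1}]$. Their $d+1$ normalized spacings are uniform on the standard simplex. So $X_T^\circ-\xi$ is uniform on
\[
\Delta=(\tau_{d+1}-\tau_0)\operatorname{conv}(G_0,\ldots,G_d)\,,\qquad\text{and}\qquad\ball{3M+1}\subset\Delta\subset\ball{TM}\,.
\]
Hence $\xi+\Delta\supset\ball{1}$, and the conditional law of $X^\circ_T$ dominates $(TM)^{-d}\nu_1$, where $\nu_1$ is the uniform law on $\ball{1}$. Given $\mathsf{E}$, the law of $G_{d+1}$ is $\nu_2=\muv(\,\cdot\mid\ball{M})$. Therefore
\[
\mathbb{P}\big(\mathsf{E}\cap\{(X^\circ_T,Y^\circ_T)\in\cdot\,\}\big)\geq\mathbb{P}(\mathsf{E})\,(TM)^{-d}\,\nu_1\otimes\nu_2\,.
\]

Given all the $\tau_i$ and $G_i$, the BPS does not bounce on $[0,T]$, and so coincides there with $(X^\circ,Y^\circ)$, with probability $\exp(-\int_0^T\ps{Y^\circ_t}{\nabla U(X^\circ_t)}_+\dd t)$. On $\mathsf{E}$, we have $|Y^\circ_t|\leq M$ and $|X^\circ_t|\leq M+TM$ for $t\leq T$. The lemma follows with $\nu=\nu_1\otimes\nu_2$ and
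\begin{equation}\label{eq:alpha}
\alpha=\mathbb{P}(\mathsf{E})\,(TM)^{-d}\exp\Big(-TM\sup_{\ball{M+TM}}|\nabla U|\Big)\,.
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}
We use the following form of \cite[Theorems 1.2 and 3.2]{HM}.

\begin{harris}
Let $P$ be a Markov kernel and $L\geq1$ a measurable function with $PL\leq\gamma L+(1-\gamma)b$, where $\gamma\in(0,1)$ and $b>0$. Suppose that, for some $\alpha\in(0,1)$ and some probability measure $\nu$, $P(z,\cdot)\geq\alpha\nu$ whenever $L(z)\leq3b$. Then $P$ has a unique invariant probability measure $\mu_\star$, and $\mu_\star(L)<\infty$. Moreover, there are $C<\infty$ and $\bar\gamma\in(0,1)$ such that $\|\mu P^n-\mu_\star\|_L\leq C\bar\gamma^n\mu(L)$ for all $n$ and all probability measures $\mu$.
\end{harris}

The set $\mathsf{K}=\{L\leq3b\}$ is bounded, because $\bU\to\infty$ and $|y|^2\leq Ce^{H/2}$. Let $T$ be given by Lemma~\ref{lem:doeblin}. By Corollary~\ref{cor:drift}, Harris' theorem applies to $P_T$ with $\gamma=e^{-\eta T}$, and $\mu_\star=\tpi$ by uniqueness. For $t=nT+s$ with $0\leq s<T$,
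\[
\|\mu P_t-\tpi\|_L\leq C\bar\gamma^n\,\mu P_s(L)\leq C(1+b)\,\bar\gamma^{\,t/T-1}\mu(L)\,.
\]
Since $V\leq L\leq NV$, the theorem is proved.\qed

\subsection{Proof of Theorem~\ref{thm:bounded}}\label{sec:p1}
In this section and the next two, we fix $r>0$ with $\delta:=2\muv(\{y_1\geq r\})>0$ and take $\bU=U^\varsigma$. This is allowed since $\min U>0$. We have
\begin{equation}\label{eq:chain}
|\nabla\bU|=\varsigma U^{\varsigma-1}|\nabla U|\,,\qquad|\nabla^2\bU|\leq U^{\varsigma-1}|\nabla^2U|+(1-\varsigma)U^{\varsigma-2}|\nabla U|^2\,.
\end{equation}
When $\Y$ is bounded we take $H(t)=t^2$. Then \A{a8}(ii) holds, $\varrho$ is bounded, and the weight of Theorem~\ref{thm:main} is comparable to $e^{\kappa\bU}$. It remains to check \A{a8}(i) and (iii), and to apply Remark~\ref{rem:large}.

Under \A{a3}, take $\ell=1$ and $c_2=c_3=1$. The Hessian is bounded, which gives $c_4$. As $U>0$, it also gives $|\nabla U|^2\leq2U\sup|\nabla^2U|$, hence the growth bound in (i). The constant $c_1$ can be taken arbitrarily large.

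Under \A{a4}, take $\ell=1$. By \eqref{eq:chain}, $\liminf|\nabla\bU|>0$, $|\nabla\bU|=O(\bU^{1/2})$ and $\nabla^2\bU$ is bounded. Since $|\nabla U|/|\nabla\bU|=U^{1-\varsigma}/\varsigma\to\infty$, the constant $c_3$ can be taken arbitrarily large.

Under \A{a5}, we first show that $|\nabla U|=o(U)$. Given $\epsilon>0$, take a ball outside which $|\nabla U|\geq1$ and $|\nabla^2U|\leq\epsilon|\nabla U|$. Outside this ball, along the flow $\dot x=-\nabla U(x)$, the function $U$ decreases at rate at least $1$ and $|\nabla U|-\epsilon U$ does not decrease. As $U>0$, the flow reaches the ball. So $|\nabla U|-\epsilon U$ is bounded above, which proves the claim.

By \eqref{eq:chain}, we now have $\liminf|\nabla\bU|>0$, $|\nabla\bU|=o(\bU)$ and $|\nabla^2\bU|=o(|\nabla\bU|)$. Take $\ell=(1+|\nabla\bU|^2)^{-1/2}\leq1$. Then $\liminf\ell|\nabla\bU|>0$ and $|\nabla\ell|\leq\ell|\nabla^2\bU|\to0$. Finally, $\ell|\nabla U|/|\nabla\bU|$ is comparable at infinity to $U^{2(1-\varsigma)}/|\nabla U|\to\infty$, so $c_3$ can be taken arbitrarily large.\qed

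\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:p2}
Take $\varsigma=1$, $\ell=1$, $c_2=c_3=1$ and $0<c_1<\liminf|\nabla U|$. The growth bound holds as under \A{a3}, and \A{a8} is satisfied with $c_4$ arbitrarily small. If $\lambda\leq\lambda_0:=\delta m/5$, then $\lambda/m<q$. For $c_4$ small enough we have $p=1$, and \eqref{eq:cond} holds.\qed

\subsection{Proof of Theorem~\ref{thm:unbounded}}\label{sec:p3}
Take $H(t)=\omega t^2$ and $\ell=1$. Then \A{a8}(ii) holds and $\varrho^2\leq3U^\varsigma/\omega$. By \eqref{eq:chain}, $|\nabla\bU|$ is bounded, $\liminf|\nabla\bU|>0$ and $|\nabla^2\bU|=O(U^{-\varsigma})$. Thus $|\nabla^2\bU|\varrho^2$ is bounded and \A{a8} holds. As under \A{a4}, $c_3$ can be taken arbitrarily large, and Remark~\ref{rem:large} applies.\qed

\section{Miscellaneous}\label{sec:misc}

For a given set $\mathsf{K}$, the time $T$ and the measure $\nu$ of Lemma~\ref{lem:doeblin} do not depend on the potential, which enters only through the exponential in \eqref{eq:alpha}. This is the form of dependence used in \cite{DGM} to study simulated annealing. On the other hand, we have made no attempt to optimize \eqref{eq:alpha} with respect to the dimension. That question motivates the couplings and the toy model of \cite{DGM}. Neither it nor the annealing result is part of the theorem reproved here.

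\end{document}
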